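\documentclass[11pt]{article}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{A short proof that large girth forces induced subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuang and Wang that, for an absolute constant $g_0$ and all $k\ge3$, minimum degree at least $k$ and girth at least $g_0$ force an induced subdivision of $K_{k+1}$. The proof treats all $k$ alike, quotes only two standard theorems on connectivity, and lowers $g_0$ from $8\cdot10^6$ to $6400$. It also shows that, for $0<\varepsilon\le1$, average degree at least $k-1+\varepsilon$ and girth at least $10^4/\varepsilon^2$ suffice. This removes the maximum degree assumption from their induced version of Mader's theorem.
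\end{abstract}

\section{Introduction}

To subdivide a graph $H$ is to replace its edges by internally disjoint paths; the original vertices are then called branch vertices. A graph contains an induced subdivision of $H$ if one of its induced subgraphs arises in this way.

Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} showed that average degree of order $k^2$ forces a subdivision of $K_{k+1}$. Much less is needed when there are no short cycles. Mader \cite{Mader1998} proved that minimum degree $k$ is enough if the girth is large in terms of $k$, and K\"uhn and Osthus \cite{KO2002,KO2006} reduced the required girth to $186$ and then to $27$.

Complete bipartite graphs show that no degree condition alone forces an induced subdivision of $K_4$. K\"uhn and Osthus \cite{KOinduced} proved that large average degree does force induced subdivisions once some $K_{s,s}$ is excluded, and nearly tight bounds were recently found by Hunter, Milojevi\'c, Morawski and Sudakov \cite{HMMS}. A problem of Shi, recorded in \cite{KO2006}, asks whether minimum degree $k$ and large girth force an induced subdivision of $K_{k+1}$. Gir\~ao and Hunter \cite{GH} proved this for $k\ge10^8$ with girth $10^8$. Kuang and Wang then settled all cases, with $g_0=8\cdot10^6$ in the following statement.

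\begin{theorem}[Kuang and Wang \cite{KW}]\label{thm:main}
For some absolute constant $g_0$ and all integers $k\ge3$, if $\delta(G)\ge k$ and $g(G)\ge g_0$, then $G$ contains an induced subdivision of $K_{k+1}$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.

Our argument uses only the average degree. For ordinary subdivisions, Mader \cite{Mader2001} showed that average degree $k-1+\varepsilon$ suffices in graphs of large girth, and K\"uhn and Osthus \cite{KOaverage} showed that the girth need depend only on $\varepsilon$. Kuang and Wang \cite{KW} proved an induced version in which the girth depends on $k$, $\varepsilon$ and the maximum degree. We prove the following, whose case $t=4$ is Theorem~\ref{thm:main} with $g_0=6400$ and with average degree in place of minimum degree.

\begin{theorem}\label{thm:average}
Let $k\ge3$ and $t\ge4$ be integers. If $d(G)\ge k-1+4/t$ and $g(G)\ge400t^2$, then $G$ contains an induced subdivision of $K_{k+1}$.
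\end{theorem}

As in \cite{GH,KW}, we build an auxiliary graph whose edges stand for paths of $G$, and link the branch vertices inside a highly connected subgraph of it. The difficulty is that the paths must leave each branch vertex along $k$ different edges of $G$. The earlier proofs arrange for \emph{many} paths to leave along each edge, using a partition into trees, the Chernoff bound and the Local Lemma. They preserve this property by an iterated decomposition based on a theorem of Penev, Thomass\'e and Trotignon \cite{PTT}. The proof in \cite{KW} also relies on the girth $27$ theorem of \cite{KO2006} and, for $k=3$, on a theorem of Trotignon and Vu\v{s}kovi\'c \cite{TV}.

We need none of these tools, because we ask instead that \emph{at most} $N$ paths leave along each edge. A vertex at which more than $(k-1)N$ paths end then has $k$ directions available automatically. So only the average degree of the auxiliary graph matters, and random sampling followed by deletion makes it large enough. Vertices of very large degree in $G$ are removed beforehand by a short count, with no case distinction.

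Several ingredients come from earlier work. Linking inside an auxiliary graph goes back to Mader \cite{Mader1998} and K\"uhn and Osthus \cite{KO2002,KOaverage}, and randomly chosen roots appear in \cite{KOminors}. From Gir\~ao and Hunter \cite{GH} we take condition (i) of Definition~\ref{def:system}, the passage from a linkage to an induced subdivision, the sampling device in Lemma~\ref{lem:short}, and the plan of cutting the degrees at a power of $k$. Lemma~\ref{lem:short} itself is a quantitative form, for large girth, of a result of Dvo\v{r}\'ak \cite{Dvorak}. Enlarging a set by short paths, as in Lemma~\ref{lem:high}, resembles the closure arguments of \cite{Drange}. Minimal dense subgraphs are used to force branching in \cite{KW}. Our path weights are those of the non-backtracking random walk, as used by Alon, Hoory and Linial \cite{AHL}.

\subsection{Applications}
Kuang and Wang observed that Theorem~\ref{thm:main} bounds the degeneracy and the chromatic number. Applying Theorem~\ref{thm:average} to every induced subgraph gives their conclusion for smaller girth, together with a bound on the density.

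\begin{corollary}
Let $k\ge3$ and $g\ge6400$. A graph of girth at least $g$ with no induced subdivision of $K_{k+1}$ is $(k-1)$-degenerate, hence $k$-colorable, and has average degree less than $k-1+4/\lfloor\sqrt g/20\rfloor$.
\end{corollary}

The term $k-1$ cannot be lowered, as $(k-1)$-regular graphs can have arbitrarily large girth \cite{Sachs}.

\medskip
Section~\ref{sec:prelim} states the two theorems we quote. In Section~\ref{sec:structure} we bound the size of systems of paths and deduce that vertices of large degree meet few edges. Section~\ref{sec:bounded} treats graphs without such vertices, Section~\ref{sec:proof} combines the two parts, and Section~\ref{sec:remarks} contains some remarks.

\paragraph{Notation.}
Graphs are finite and simple. The symbols $|G|$, $e(G)$, $d(G)$, $\delta(G)$, $\Delta(G)$ and $g(G)$ stand for the order, number of edges, average degree, minimum degree, maximum degree and girth, and $d_G(v)$ is the degree of $v$. An edge \emph{meets} a vertex set if it has an end in it. Two vertex sets or paths are \emph{anticomplete} if they are vertex-disjoint and no edge joins them.

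Paths are undirected, and their length is their number of edges. An \emph{arc} is an ordered pair $(x,y)$ of adjacent vertices. A path \emph{starts with} $(x,y)$ if it has $x$ as an end and contains the edge $xy$. For $X\subseteq V(G)$, an \emph{$X$-path} is a path of positive length whose ends lie in $X$ and whose interior avoids $X$.

Throughout, $k\ge3$ and $t\ge4$ are fixed integers; a reader interested only in Theorem~\ref{thm:main} may take $t=4$. We put
\[
M:=(4k)^t,\qquad\text{so that}\qquad M\ge 4k\cdot12^{t-1}\ge100kt^2 .
\]

\section{Preliminaries}\label{sec:prelim}

The first result we quote finds a highly connected subgraph at a small additive cost in average degree.

\begin{theorem}[Mader \cite{Mader1972}; see {\cite[Theorem 1.4.3]{Diestel}}]\label{thm:connected}
Let $q$ be a positive integer. Every graph $H$ with $d(H)\ge4q$ has a $(q+1)$-connected subgraph $H'$ with $d(H')>d(H)-2q$.
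\end{theorem}

The second provides disjoint paths with prescribed ends.

\begin{theorem}[Thomas and Wollan \cite{TW}]\label{thm:linked}
If $a_1,b_1,\dots,a_\ell,b_\ell$ are distinct vertices of a $10\ell$-connected graph, then there are $\ell$ vertex-disjoint paths, the $i$th of which joins $a_i$ to $b_i$.
\end{theorem}

Call $G$ \emph{$c$-minimal} if $d(G)\ge c$ and every nonempty proper induced subgraph has average degree less than $c$. Every graph of average degree at least $c$ has a $c$-minimal induced subgraph.

\begin{lemma}\label{lem:minimal}
Let $2<c\le k$ and let $G$ be $c$-minimal.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every nonempty $X\subsetneq V(G)$ meets more than $c|X|/2$ edges. In particular, $\delta(G)\ge2$.
\item $G$ has an orientation with all out-degrees at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), subtract $e(G-X)<c(|G|-|X|)/2$ from $e(G)\ge c|G|/2$. For (ii), fix a vertex $v$ and direct all its edges towards it. Every nonempty induced subgraph of $G-v$ has a vertex of degree at most $k-1$. Remove such vertices one at a time, directing the remaining edges at each away from it.
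\end{proof}

\section{Paths in graphs without induced subdivisions of complete graphs}\label{sec:structure}

Both parts of the proof produce a family of paths of the following kind. Paths with a common end are allowed to overlap.

\begin{definition}\label{def:system}
Let $L,N$ be positive integers and $R\subseteq V(G)$. An \emph{$(L,N)$-system on $R$} is a set $\cP$ of paths of $G$, each of length between $1$ and $L$ and with both ends in $R$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item any two paths of $\cP$ with no common end are anticomplete;
\item for every arc, at most $N$ paths of $\cP$ start with it.
\end{enumerate}
\end{definition}

The next lemma is the only place where a subdivision is constructed.

\begin{lemma}\label{lem:system}
Suppose that $g(G)>2L+1$ and that $G$ has no induced subdivision of $K_{k+1}$. Then every $(L,N)$-system $\cP$ on a set $R$ satisfies
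\[
2|\cP|\le\bigl((k-1)N+28k^2\bigr)|R|.
\]
\end{lemma}

\begin{proof}
Suppose the inequality fails. By the girth condition, no two paths of $\cP$ have the same pair of ends. So $\cP=\{P_e:e\in E(H)\}$ for a simple graph $H$ on $R$, where $P_e$ has the same ends as $e$. Theorem~\ref{thm:connected} with $q=7k^2$ gives a $(7k^2+1)$-connected subgraph $H'$ with $d(H')>(k-1)N+14k^2$. Any $k$ vertices contribute less than $k$ to this average, and $(k+1)^2+k\le14k^2$. Hence $H'$ has $k+1$ vertices $x_0,\dots,x_k$ of degree at least $(k-1)N+(k+1)^2$.

For each ordered pair $i\ne j$, choose a neighbor $y_{ij}$ of $x_i$ in $H'$, so that the $(k+1)^2$ vertices $x_i,y_{ij}$ are distinct and, for each $i$, the $k$ paths $P_{x_iy_{ij}}$ leave $x_i$ along different edges. This can be done greedily: at each step the first requirement excludes fewer than $(k+1)^2$ neighbors, and by (ii) the second excludes at most $(k-1)N$.

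The graph $H'-\{x_0,\dots,x_k\}$ is $(7k^2-k)$-connected, and $7k^2-k\ge10\binom{k+1}2$. By Theorem~\ref{thm:linked}, it has disjoint paths joining $y_{ij}$ to $y_{ji}$ for all $i<j$. Adding the edges $x_iy_{ij}$ and $x_jy_{ji}$ gives internally disjoint paths $Q_{ij}$ from $x_i$ to $x_j$ in $H'$. Let $S_{ij}$ be a shortest path from $x_i$ to $x_j$ in the subgraph of $G$ induced by $\bigcup_{e\in E(Q_{ij})}V(P_e)$. Then $S_{ij}$ is an induced path of $G$.

Consider edges $e,f$ lying on two different paths $Q_{ij}$. If they have no common end, then $P_e$ and $P_f$ are anticomplete by (i). Otherwise their common end is some $x_h$, which $P_e$ and $P_f$ leave along different edges. As $g(G)>2L+1$, the paths $P_e-x_h$ and $P_f-x_h$ are then anticomplete. Thus any two of the paths $S_{ij}$ are anticomplete once their common end, if they have one, is removed. Their union is therefore an induced subdivision of $K_{k+1}$, a contradiction.
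\end{proof}

The case $N=1$ limits the number of short paths attached to any set.

\begin{lemma}\label{lem:short}
Suppose that $g(G)>4t+1$, that $G$ has an orientation with all out-degrees at most $k$, and that $G$ has no induced subdivision of $K_{k+1}$. Let $X\subseteq V(G)$, and let $\cQ$ be a set of internally disjoint $X$-paths of length at most $2t$. Then $|\cQ|\le M^3|X|$.
\end{lemma}

\begin{proof}
Select each vertex of $G$ independently with probability $1/(2k)$. Let $\cP$ consist of the paths $P\in\cQ$ such that every vertex of $P$ is selected and no vertex of $P$ has a selected out-neighbor outside $P$. A path of $\cQ$ with $s\le2t+1$ vertices belongs to $\cP$ with probability at least
\[
(2k)^{-s}\Bigl(1-\frac1{2k}\Bigr)^{ks}\ge(4k)^{-s}.
\]
Fix an outcome with $|\cP|\ge(4k)^{-2t-1}|\cQ|$.

Two paths of $\cP$ with no common end are disjoint. An edge between them, however directed, would give one of them a selected out-neighbor on the other, so they are anticomplete. Also, the paths of $\cQ$ are edge-disjoint. Hence $\cP$ is a $(2t,1)$-system on $X$, and Lemma~\ref{lem:system} gives $|\cP|\le16k^2|X|$. It follows that $|\cQ|\le(4k)^{2t+3}|X|\le M^3|X|$.
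\end{proof}

Two applications of this bound show that vertices of large degree meet few edges.

\begin{lemma}\label{lem:high}
Let $G$ be an $n$-vertex graph as in Lemma~\ref{lem:short}, with $\delta(G)\ge2$. Then at most $3n/(2t)$ edges meet the set $B:=\{v:d_G(v)>M^7\}$.
\end{lemma}

\begin{proof}
The orientation gives $e(G)\le kn$, so $|B|\le2kn/M^7$. Take a maximal set of internally disjoint $B$-paths of length at most $2t$, and let $C$ consist of $B$ and the vertices of these paths. By Lemma~\ref{lem:short},
\[
|C|\le2tM^3|B|\le4ktn/M^4 .
\]
For each edge $f$ meeting $B$, start at an end of $f$ in $B$, traverse $f$, and keep walking without backtracking, which is possible as $\delta(G)\ge2$. Stop as soon as a step arrives in $C$, or $t$ steps have been made. By the girth condition, the walk is a path $P_f$.

The sets $V(P_f)\setminus C$ are pairwise disjoint. Indeed, suppose that $f\ne f'$ and that $z$ is the first vertex of $P_f$ in $V(P_{f'})\setminus C$. Follow $P_f$ to $z$, and then follow $P_{f'}$ back to its start. If the two starts coincide, we obtain a cycle of length at most $2t$. Otherwise we obtain a $B$-path of length at most $2t$ whose interior is nonempty and avoids $C$. These contradict the girth condition and the maximality, respectively.

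A path $P_f$ that stops outside $C$ has $t$ vertices outside $C$, so there are at most $n/t$ of these. The other paths $P_f$ are distinct, internally disjoint $C$-paths. By Lemma~\ref{lem:short}, their number is at most $M^3|C|\le4ktn/M\le n/(2t)$.
\end{proof}

\section{Induced version of Mader's theorem for bounded degree}\label{sec:bounded}

When the degrees are bounded, we can find a system in which an average arc starts almost $N$ paths. This contradicts Lemma~\ref{lem:system} as soon as the average degree is a little above $k-1$.

\begin{proposition}\label{prop:bounded}
If $d(J)\ge k-1+1/t$, $\Delta(J)\le M^7$ and $g(J)\ge400t^2$, then $J$ contains an induced subdivision of $K_{k+1}$.
\end{proposition}

\begin{proof}
Suppose that $J$ has no such subdivision. Passing to an induced subgraph, we may assume that $J$ is $(k-1+1/t)$-minimal, so $\delta(J)\ge2$. Put $L:=168t^2+1$. Then $L\le M$ and $g(J)>2L+1$. Define the \emph{weight} of a path $P$ of positive length by
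\[
w(P):=\prod_{v\text{ interior to }P}\frac1{d_J(v)-1},
\]
and let $\Omega$ be the set of all paths of length $L$ in $J$.

\begin{claim}\label{cl:total}
The paths of $\Omega$ starting with a given arc have total weight $1$, those containing a given edge have total weight $L$, and $\Omega$ has total weight $e(J)$.
\end{claim}

A single edge has weight $1$. By the girth condition, a path $P$ of positive length less than $L$ can be extended by one edge at an end $v$ in exactly $d_J(v)-1$ ways, and each extension has weight $w(P)/(d_J(v)-1)$. So extension preserves total weight. Consequently, for each arc $(x,y)$ and each $0\le i<L$, the paths $v_0\dots v_L$ with $(v_i,v_{i+1})=(x,y)$ have total weight $1$. Taking $i=0$ gives the first assertion, and summing over $i$ gives the second. The third follows from the first, since there are $2e(J)$ arcs and each path starts with two of them. \hfill$\blacksquare$

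\begin{claim}\label{cl:small}
Every $P\in\Omega$ has $w(P)\le M^{-21}$.
\end{claim}

By Lemma~\ref{lem:minimal}(i), any $2t$ consecutive vertices of $P$ meet more than $t(k-1)+1$ edges. They span $2t-1$ edges, so their degrees sum to more than $t(k+1)$. One of them, say $v$, therefore has $d_J(v)-1>(k-1)/2$, and hence
\[
d_J(v)-1\ge\lceil k/2\rceil\ge(4k)^{1/4}.
\]
The interior of $P$ splits into $84t$ such blocks, so $w(P)\le(4k)^{-21t}=M^{-21}$. \hfill$\blacksquare$

\medskip
Put each vertex into a set $R$ with probability $p:=M^{-19}$, and mark each $P\in\Omega$ with probability $M^{21}w(P)$, which is at most $1$ by Claim~\ref{cl:small}. All these choices are independent. Call a path \emph{chosen} if it is marked and both its ends lie in $R$. Then $P$ is chosen with probability $pM^2w(P)$, so by Claim~\ref{cl:total} the expected number of chosen paths is
\[
\mu:=pM^2e(J).
\]
We delete a few chosen paths to obtain an $(L,M^2)$-system on $R$.

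To secure condition (i), say that two paths \emph{conflict} if they have no common end and are not anticomplete. A path conflicting with $P\in\Omega$ contains a neighbor of a vertex of $P$, so it uses one of at most $(L+1)M^{14}$ edges. By Claim~\ref{cl:total}, the paths of $\Omega$ conflicting with $P$ have total weight at most $L(L+1)M^{14}\le2M^{16}$. Two conflicting paths have four distinct ends, so they are chosen independently. The expected number of conflicting pairs of chosen paths is thus at most
\[
\tfrac12(pM^2)^2\,e(J)\cdot2M^{16}=\mu/M .
\]
Delete one path from each such pair.

To secure condition (ii), fix an arc $(x,y)$ and let $Z$ count all the chosen paths starting with it. If $x\notin R$, then $Z=0$. The paths of $\Omega$ starting with $(x,y)$ have distinct other ends, by the girth condition. Hence, given $x\in R$, the variable $Z$ is a sum of independent indicators. Its conditional mean is $pM^{21}=M^2$ by Claim~\ref{cl:total}, so its conditional variance is at most $M^2$. By the Cauchy--Schwarz inequality,
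\[
\E\max\{Z-M^2,0\}\le p\sqrt{\operatorname{Var}(Z\mid x\in R)}\le pM .
\]
For each arc in turn, delete paths starting with it until at most $M^2$ remain. In expectation this removes at most $2e(J)\cdot pM=2\mu/M$ paths.

In every outcome, the remaining paths form an $(L,M^2)$-system $\cP$ on $R$. Moreover, $\E|\cP|\ge(1-3/M)\mu$. Taking expectations in Lemma~\ref{lem:system} and dividing by $pM^2|J|$ gives
\[
\Bigl(1-\frac3M\Bigr)d(J)\le k-1+\frac{28k^2}{M^2}.
\]
The left side is at least $k-1+1/t-3k/M$. Therefore $1/t\le3k/M+28k^2/M^2\le4k/M$, which contradicts $M\ge100kt^2$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:average}}\label{sec:proof}

\begin{proof}
Suppose that $G$ is a counterexample to Theorem~\ref{thm:average}. We may assume that $G$ is $(k-1+4/t)$-minimal; let $n:=|G|$. Since $2<k-1+4/t\le k$, Lemma~\ref{lem:minimal} shows that Lemma~\ref{lem:high} applies to $G$. Deleting all vertices of degree greater than $M^7$ therefore leaves an induced subgraph $J$ with
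\[
2e(J)\ge\Bigl(k-1+\frac4t\Bigr)n-\frac{3n}t=\Bigl(k-1+\frac1t\Bigr)n .
\]
So $J$ is nonempty, $d(J)\ge k-1+1/t$ and $\Delta(J)\le M^7$. By Proposition~\ref{prop:bounded}, $J$ contains an induced subdivision of $K_{k+1}$, and hence so does $G$. This contradiction proves Theorem~\ref{thm:average}.

Since $d(G)\ge\delta(G)$ for every graph $G$, the case $t=4$ gives Theorem~\ref{thm:main} with $g_0=6400$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our constants were chosen for ease of checking, and $6400$ is far from the lower bound $g_0\ge7$ given in \cite{KW}. In Theorem~\ref{thm:average}, the girth must grow at least linearly with $t$ when $k=3$. Indeed, for even $t$, join two vertices by a large number of internally disjoint paths of length $t/2$. The resulting graph has girth $t$ and average degree above $2+4/t$, and it contains no subdivision of $K_4$. We do not know whether girth $O(t)$ always suffices.

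As in \cite{KW}, the subdivisions we find have pairwise nonadjacent branch vertices. To see this in Lemma~\ref{lem:system}, note that $x_i$ and $x_j$ lie on the paths $P_{x_iy_{ij}}$ and $P_{x_jy_{ji}}$, which are anticomplete. By deleting the interiors of unwanted paths, we conclude that a graph satisfying the hypotheses of Theorem~\ref{thm:average} contains an induced subdivision of every graph on $k+1$ vertices.

\begin{thebibliography}{99}\small

\bibitem{AHL} N. Alon, S. Hoory and N. Linial, The Moore bound for irregular graphs, \emph{Graphs Combin.} 18 (2002), 53--57.

\bibitem{BT} B. Bollob\'as and A. Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998), 883--887.

\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{Drange} P. G. Drange et al., Kernelization and sparseness: the case of Dominating Set, in \emph{Proceedings of STACS 2016}.

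\bibitem{Dvorak} Z. Dvo\v{r}\'ak, Induced subdivisions and bounded expansion, \emph{European J. Combin.} 69 (2018), 143--148.

\bibitem{GH} A. Gir\~ao and Z. Hunter, Induced subdivisions of $K_{d+1}$ in graphs of high girth, arXiv:2603.09521 (2026).

\bibitem{HMMS} Z. Hunter, A. Milojevi\'c, P. Morawski and B. Sudakov, Nearly tight bounds for induced subdivisions, arXiv:2607.06444 (2026).

\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{KW} P. Kuang and Y. Wang, Induced subdivisions in graphs of large girth, arXiv:2605.17218 (2026).

\bibitem{KO2002} D. K\"uhn and D. Osthus, Topological minors in graphs of large girth, \emph{J. Combin. Theory Ser. B} 86 (2002), 364--380.

\bibitem{KOminors} D. K\"uhn and D. Osthus, Minors in graphs of large girth, \emph{Random Structures Algorithms} 22 (2003), 213--225.

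\bibitem{KOinduced} D. K\"uhn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, \emph{Combinatorica} 24 (2004), 287--304.

\bibitem{KOaverage} D. K\"uhn and D. Osthus, Subdivisions of $K_{r+2}$ in graphs of average degree at least $r+\varepsilon$ and large but constant girth, \emph{Combin. Probab. Comput.} 13 (2004), 361--371.

\bibitem{KO2006} D. K\"uhn and D. Osthus, Improved bounds for topological cliques in graphs of large girth, \emph{SIAM J. Discrete Math.} 20 (2006), 62--78.

\bibitem{Mader1972} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{Mader1998} W. Mader, Topological subgraphs in graphs of large girth, \emph{Combinatorica} 18 (1998), 405--412.

\bibitem{Mader2001} W. Mader, Subdivisions of a graph of maximal degree $n+1$ in graphs of average degree $n+\epsilon$ and large girth, \emph{Combinatorica} 21 (2001), 251--265.

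\bibitem{PTT} I. Penev, S. Thomass\'e and N. Trotignon, Isolating highly connected induced subgraphs, \emph{SIAM J. Discrete Math.} 30 (2016), 592--619.

\bibitem{Sachs} H. Sachs, Regular graphs with given girth and restricted circuits, \emph{J. London Math. Soc.} 38 (1963), 423--429.

\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.

\bibitem{TV} N. Trotignon and K. Vu\v{s}kovi\'c, On triangle-free graphs that do not contain a subdivision of the complete graph on four vertices as an induced subgraph, \emph{J. Graph Theory} 84 (2017), 233--248.

\end{thebibliography}

\end{document}
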